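\documentclass{article}
\usepackage[total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{THM}{Theorem}
\newtheorem{LEM}[THM]{Lemma}

\title{A short proof of the spanning weakly even tree theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A tree in a graph $G$ is \emph{weakly even} if one part of its bipartition contains all those leaves whose degree in $G$ is maximum.
Ai, Ellingham, Gao, Huang, Liu, Shan, \v{S}pacapan, and Yue settled two conjectures of Jackson and Yoshimoto by proving that a connected graph has a spanning weakly even tree unless it is regular and bipartite.
We give a short proof of their theorem, including its rooted form, that relies only on Hall's marriage theorem.
The idea is to choose the bipartition before the tree, with one part independent in $G$.
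\end{abstract}

\section{Introduction}

All graphs are finite and loopless, and parallel edges are permitted.
A single vertex counts as a regular bipartite graph.
We write $\Delta(G)$ for the maximum degree of $G$, and $N(S)$ for the set of vertices of $G$ with a neighbor in $S$.

We use the terminology of \cite{AEG}.
Let $T$ be a tree in $G$ with an ordered bipartition $(X,Y)$.
The vertices of $X$ have \emph{type $0$} and those of $Y$ have \emph{type $1$}, and $T$ is a \emph{$(w,\lambda)$-tree} if the vertex $w$ has type $\lambda$.
The tree is \emph{even} if $Y$ contains no leaf of $T$, and \emph{weakly even} if $Y$ contains no leaf of $T$ whose degree in $G$ is $\Delta(G)$.
The two notions agree when $G$ is regular.

In response to a question of Saito, Jackson and Yoshimoto~\cite{JY} showed that a connected regular nonbipartite graph has a spanning even tree if it has a $2$-factor.
They conjectured that the $2$-factor is unnecessary and, more generally, that a connected graph has a spanning weakly even tree unless it is regular bipartite.
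Both conjectures were proved by Ai et al.~\cite{AEG}, in a paper that merges \cite{AGLY} and \cite{EHSS}.
Their result is Theorem~\ref{thm:main} below.

The proof in \cite{AEG} reduces to $2$-edge-connected graphs and quotes the theorem of \cite{JY} for the regular case.
In the remaining case it applies a $2$-factor theorem to an auxiliary graph in order to cover $G$ by paths and cycles.
These are absorbed into a growing tree through a case analysis of sequences of even cycles.
The arguments of \cite{AGLY,JY} also grow a tree along the components of a factor, and we know of no earlier proof by another method.

Our proof needs none of these steps, because it fixes the type of every vertex before choosing any edge.
For an independent set $Y$ of $G$, let $G_Y$ be the subgraph with vertex set $Y\cup N(Y)$ that contains all edges with an end in $Y$.
Thus $G_Y$ is bipartite, with parts $N(Y)$ and $Y$.
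The following statement is proved in Section~\ref{sec:proof}.

\begin{THM}\label{thm:fixed}
Suppose that $G$ is connected and is not regular bipartite.
If $Y$ is an independent set such that $G_Y$ is connected and spans $G$, then $G$ has a spanning weakly even tree with ordered bipartition $(V(G)\setminus Y,\,Y)$.
\end{THM}

Such sets $Y$ are known as independent \emph{weakly connected dominating sets}, and it is well known that they can be found greedily; see \cite{AWF,DWSKL,DGHHM}.
We include that argument, which is all that is needed to pass from Theorem~\ref{thm:fixed} to the full result.

\begin{THM}[{\cite[Theorem 5]{AEG}}]\label{thm:main}
Suppose that $G$ is connected and is not regular bipartite.
For every $w\in V(G)$ and $\lambda\in\{0,1\}$, there is a spanning weakly even $(w,\lambda)$-tree in $G$.
\end{THM}

\begin{proof}
Let $v=w$ if $\lambda=1$, and let $v$ be a neighbor of $w$ if $\lambda=0$.
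Among the independent sets $Y$ such that $v\in Y$ and $G_Y$ is connected, choose a maximal one; the set $\{v\}$ is a candidate.
Then $w\in Y$ if and only if $\lambda=1$.

If $G_Y$ does not span $G$, then some edge $xz$ of $G$ has $x\in V(G_Y)$ and $z\notin V(G_Y)$.
The set $Y\cup\{z\}$ is independent, since $z\notin N(Y)$.
The graph $G_{Y\cup\{z\}}$ is connected, since it is the union of the connected graphs $G_Y$ and $G_{\{z\}}$, which share $x$.
This contradicts the choice of $Y$.
So $G_Y$ spans $G$, and Theorem~\ref{thm:fixed} supplies the tree.
\end{proof}

\section{Proof of Theorem \ref{thm:fixed}}\label{sec:proof}

The only result that we quote is the marriage theorem.

\begin{THM}[Hall~\cite{Hall}]\label{thm:hall}
Let $D$ be an independent set in a graph.
If $|N(S)|\ge |S|$ for all $S\subseteq D$, then there is an injection $f\colon D\to N(D)$ such that $f(y)$ is adjacent to $y$ for each $y\in D$.
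\end{THM}

Hall's condition will hold strictly, by an edge count that also appears in \cite[Lemma 7]{AEG} and, for regular graphs, in \cite[Lemma 6]{JY}.

\begin{LEM}\label{lem:count}
Suppose that $G$ is connected and is not regular bipartite.
If $S$ is a nonempty independent set of vertices of degree $\Delta=\Delta(G)$, then $|N(S)|>|S|$.
\end{LEM}

\begin{proof}
Exactly $\Delta|S|$ edges join $S$ to $N(S)$, and each vertex of $N(S)$ lies on at most $\Delta$ of them.
If $|N(S)|\le|S|$, then each vertex of $N(S)$ lies on exactly $\Delta$ of them, and hence on no other edge.
Then $G_S$ is a $\Delta$-regular bipartite component of $G$, contrary to the hypothesis.
\end{proof}

The strict inequality lets us enlarge a matching to a forest with two edges at each vertex that must not be a leaf.
That such an inequality yields such a forest is a theorem of Lov\'asz~\cite{Lov}.
We construct the forest directly, by a variant of Frank's matching argument described in \cite[Section 4]{Kir}.

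\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Let $D$ be the set of vertices of $Y$ that have degree $\Delta(G)$ in $G$, and let $k=|D|$ (possibly $k=0$).
By Lemma~\ref{lem:count} and Theorem~\ref{thm:hall}, we can assign distinct neighbors $f(y)$ to the vertices $y\in D$.

Every nonempty $S\subseteq D$ satisfies $|N(S)|>|S|=|f(S)|$, so some vertex of $S$ has a neighbor outside $f(S)$.
Starting from $S=D$, repeatedly delete such a vertex from $S$.
This lists $D$ as $y_1,\dots,y_k$ in such a way that each $y_i$ has a neighbor
\[
 x_i\notin\{f(y_i),f(y_{i+1}),\dots,f(y_k)\}.
\]
Let $P_i$ be a path $x_i\,y_i\,f(y_i)$ in $G_Y$.
For $j<i$, the path $P_j$ avoids $y_i$, because its only vertex in $Y$ is $y_j$.
It also avoids $f(y_i)$, by the choice of $x_j$ and the injectivity of $f$.
Thus each $P_i$ meets $P_1\cup\dots\cup P_{i-1}$ in at most one vertex, namely $x_i$, and so $P_1\cup\dots\cup P_k$ is a forest.

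Extend this forest to a spanning tree $T$ of the connected graph $G_Y$.
Then $T$ spans $G$ and has ordered bipartition $(V(G)\setminus Y,\,Y)$.
Every vertex of $D$ has degree at least $2$ in $T$, so $T$ is weakly even.
\end{proof}

The proof gives slightly more than Theorem~\ref{thm:main} states: the type-$1$ vertices can be chosen to be independent in $G$, and not merely in the tree.

\end{document}
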